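# Local motifs fixed by the pair correlations of GeS$_2$-Ga$_2$S$_3$ glasses

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reverse Monte Carlo (RMC) models of GeS$_2$-Ga$_2$S$_3$ glasses contain Ga-Ga bonds and have about 30% of their Ge atoms in edge-sharing units. We determine which statements of this kind can follow from pair correlations. It is proved that the mean population of a motif is fixed by the partial pair correlation functions if and only if the motif count is an affine function of the numbers of pairs in separate shells. Networks are then constructed that obey the compositions, densities, cut offs and coordination constraints of the published models and have identical partials at all distances, while the edge-sharing fraction takes any value from 0 to 100%. Even with congruent tetrahedra, the same partials allow both 20% and 30%. Two-sided bounds on the number of shared edges are derived, and both are attained for one set of partials. All results are analytical.

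## 1. Introduction

Gallium makes germanium sulfide glasses good hosts for rare earth ions, and this has motivated many studies of their short range order. X-ray absorption and neutron diffraction show fourfold coordinated Ge and Ga [1, 2]. Both metal-metal bonds and threefold coordinated S have been invoked to accommodate the fourth neighbor of Ga [2, 3]. (Ge and Ga are jointly denoted by M below.)

Pethes et al. [4] fitted X-ray diffraction and EXAFS data of two (GeS$_2$)$_{1-x}$(Ga$_2$S$_3$)$_x$ glasses by RMC [5]. They concluded that Ga-Ga is the only M-M bond needed, and that about 30% of Ge atoms share an edge. A later study, which also included neutron data, gave about 40% for Ge-Ga-Sb-S glasses [6].

A shared edge involves four atoms, whereas the fitted signals depend on pairs. Pethes et al. noted this difficulty and argued that constraints can partly remove it [4]. They did not establish when this happens.

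It is well known that pair correlations do not fix a structure in general. There are homometric crystals and point sets [7, 8], and disordered lattice models and stackings with equal two-point but different higher correlations [9-11]. Numerical studies show a similar ambiguity for amorphous networks [12, 13]. In the other direction, Henderson's theorem gives uniqueness if the system is assumed to be in equilibrium with pairwise forces [14]. To our knowledge, none of these results says which features of the bond graph remain determined once cut offs and coordination numbers are imposed.

In this work that question is answered by a necessary and sufficient condition (Theorem 1). The possible size of the ambiguity is found from explicit networks (Theorems 2 and 3), and the information on edge sharing that survives is expressed as bounds (Theorem 4). No measurement or simulation was carried out, and no new experimental value of the edge-sharing fraction is claimed.

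## 2. Models

### 2.1 Networks and constraints

Two atoms are bonded if their distance is below a fixed bond radius. Two M atoms *share an edge* if they have at least two common S neighbors. We write $E$ for the number of such pairs and $f$ for the fraction of Ge atoms that belong to one.

The constraints of Ref. [4] are the cut offs in Table 1, the coordination numbers $N_{Ge}=N_{Ga}=4$ and $N_S=2$, and the density. The latter is 0.03857 Å$^{-3}$ for $x=0.25$ and 0.03787 Å$^{-3}$ for $x=0.17$. No bond angle constraint is reported there.

| pair | Ge-Ge | Ge-Ga | Ge-S | Ga-Ga | Ga-S | S-S |
|---|---|---|---|---|---|---|
| cut off (Å) | 2.75 | 3.1 | 2.00 | 2.45 | 2.05 | 3.15 |

**Table 1** Cut offs of the preferred model of Ref. [4].

Diffraction and single scattering EXAFS are functionals of the six partials $g_{\alpha\beta}(r)$. We suppose that all six are known exactly. Whatever they leave undetermined is also left undetermined by any combination of these experiments.

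### 2.2 Ensembles, shells and motif counts

Consider $N$ atoms in a periodic box, with minimum image distances $r_{ij}$. Let $\Omega$ be any open set of *admissible* configurations. It may encode cut offs, coordination numbers, bond angle windows or other constraints. We omit the configurations, of total volume zero, in which two atoms coincide, a minimum image is not unique, or a distance equals its bond radius. Each $r_{ij}$ is then smooth on $\Omega$ and has a nonzero gradient.

The distances of $\alpha\beta$ pairs that occur in $\Omega$ form an open set $R_{\alpha\beta}$. Its connected components are called *shells*, and their number is assumed to be finite. Thus shells are separated by a gap or by a bond radius; a mere minimum of $g_{\alpha\beta}$ does not separate them. The *shell count* $C_s(X)$ is the number of pairs of configuration $X$ that lie in shell $s$.

A *motif count* is a locally constant function $F$ on $\Omega$ with finitely many values. Every function of the bond graph is a motif count. Examples are $E$, $f$, ring statistics and the number of ethane-like [S$_3$Ga-GaS$_3$] units.

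An *ensemble* is a probability measure on $\Omega$. Its partials are, up to normalization, the mean distributions of the $\alpha\beta$ distances. We call an ensemble *regular* if it has a density that is bounded away from zero on each compact subset of $\Omega$. The RMC weight $\exp(-\chi^2/2)$, restricted to $\Omega$, is of this kind.

## 3. Construction of models with equal pair correlations

### 3.1 Local changes of an ensemble

The first tool moves weight within one shell of one partial without affecting the other partials or the motif count.

**Lemma 1.** *Let $F$ be a motif count. Every $r_0\in R_{\alpha\beta}$ lies in an open interval $I$ with the following property. For each smooth $H$ with compact support in $I$, there is a smooth function $\sigma$ with compact support in $\Omega$ such that:*

- *$\int\sigma=\int F\sigma=0$;*
- *the $\alpha\beta$ distance distribution of the signed density $\sigma$ is $H'$;*
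- *all its other distance distributions vanish.*

*Proof.* Choose an admissible configuration in which an $\alpha\beta$ pair $(i,j)$ has distance $r_0$. Surround the atoms by balls so small that the product of the balls lies in $\Omega$. On this product $F$ is constant.

Put $\mathbf x_i-\mathbf x_j=r\mathbf u$ with $|\mathbf u|=1$, and $\mathbf y=(\mathbf x_i+\mathbf x_j)/2$. Let $w(\mathbf y)$ and $\psi(\mathbf u)$ be smooth probability densities concentrated near the values of $\mathbf y$ and $\mathbf u$ in the chosen configuration. For $l\ne i,j$, let $w_l$ be a smooth probability density supported in the ball of atom $l$. Define

$$K^{ab}=w(\mathbf y)\,\psi(\mathbf u)\,\frac{H(r)}{2r}\,(\delta_{ab}-u_au_b),\qquad
\sigma=\sum_{a,b}\frac{\partial^2K^{ab}}{\partial x_i^a\,\partial x_j^b}\prod_{l\ne i,j}w_l(\mathbf x_l).\tag{1}$$

If $I$ and the supports of $w$ and $\psi$ are small, $\sigma$ is supported in the product of the balls.

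The function $\sigma$ is a divergence both in $\mathbf x_i$ and in $\mathbf x_j$. Its integral against a function therefore vanishes unless that function depends on both positions. This disposes of the constant 1, of $F$, and of every pair other than $(i,j)$.

For a smooth test function $\varphi$,

$$\frac{\partial^2\varphi(r)}{\partial x_i^a\,\partial x_j^b}=-\varphi''u_au_b-\frac{\varphi'}{r}(\delta_{ab}-u_au_b).$$

Contraction with $\delta_{ab}-u_au_b$ gives $-2\varphi'/r$. The volume element is $r^2\,dr\,d\mathbf u\,d\mathbf y$. Integrating by parts, we obtain

$$\int\sigma\,\varphi(r_{ij})=-\int H\varphi'\,dr=\int H'\varphi\,dr.\qquad\blacksquare$$

### 3.2 Random stackings

The second tool applies to infinite stacks of laterally periodic layers. Each layer carries a label from a finite abelian group. The distances between the atoms of two layers are assumed to depend only on the layer indices and on the difference of the labels.

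The stack is divided into blocks, and consecutive blocks share their boundary layer. The sequence of block types is periodic. The label differences inside a block are drawn at random according to its type, independently of all other blocks.

**Lemma 2.** *Suppose that two stacking rules give the same distribution to the label difference of any two layers in the same block. Then, with probability one, the stacks generated by the two rules have identical partials at all distances.*

*Proof.* The label difference of two arbitrary layers is a sum of contributions from the blocks between them. These contributions are independent, and each has the same distribution under both rules. Hence the expected number of pairs at any distance is the same.

The number of such pairs per atom is an average, along the stack, of bounded random variables with a finite range of dependence. By the strong law of large numbers it converges to its expectation. Only countably many distances occur, so this holds for all of them simultaneously. $\blacksquare$

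The same argument shows that motif fractions converge to their expectations. Hiding a three-point relation behind unchanged two-point statistics is a classical device [9, 10]. Here it will be used to change the bond graph while every atom keeps its coordination number.

## 4. Results and discussion

### 4.1 Motifs fixed by pair correlations

**Theorem 1.** *Let $\mu$ be a regular ensemble and $F$ a motif count. All ensembles on $\Omega$ with the same partials as $\mu$ have the same mean of $F$ if and only if there are constants $a_0,a_s$ such that*

$$F(X)=a_0+\sum_s a_sC_s(X)\quad\text{for all }X\in\Omega.\tag{2}$$

*If (2) fails, every value in some open interval around $\langle F\rangle_\mu$ is the mean of $F$ in an ensemble with exactly the partials of $\mu$.*

*Proof.* Each $\langle C_s\rangle$ is an integral of a partial, so (2) is sufficient.

Suppose that $F$ is not in the linear span of 1 and the $C_s$. By linear algebra there are finitely many $X_m\in\Omega$ and real numbers $c_m$ with

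$$\sum_m c_m=0,\qquad\sum_m c_mC_s(X_m)=0\ \text{ for all }s,\qquad\sum_m c_mF(X_m)=1.\tag{3}$$

Let $p_m$ be a smooth probability density supported in a small ball around $X_m$, on which $F$ and all $C_s$ are constant. Put $\sigma_0=\sum c_mp_m$.

Since the distances have nonzero gradients, the $\alpha\beta$ distance distribution of $\sigma_0$ is a smooth function $h_{\alpha\beta}$ with compact support in $R_{\alpha\beta}$. By (3), its integral over each shell is zero. Shells are intervals, so the primitive $H_{\alpha\beta}(r)=\int_0^rh_{\alpha\beta}$ also has compact support in $R_{\alpha\beta}$.

A partition of unity splits $H_{\alpha\beta}$ into finitely many smooth pieces, each supported in an interval supplied by Lemma 1. For every piece and every pair type, subtract the corresponding function (1) from $\sigma_0$. The result $\sigma$ is bounded and has compact support in $\Omega$. It has total mass zero, all its distance distributions vanish, and $\int F\sigma=1$.

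Because $\mu$ is regular, $\mu+t\sigma$ is a probability measure for small $|t|$. It has the partials of $\mu$, and its mean of $F$ is $\langle F\rangle_\mu+t$. $\blacksquare$

**Corollary.** *Suppose that the constraints fix the number of bonds of each type, and that each partial has at most one bonded and one non-bonded shell. Then no motif count that varies on $\Omega$ is fixed by the partials of a regular ensemble.*

Indeed, every $C_s$ is then constant, so (2) holds only for constant $F$.

The first hypothesis holds when the coordination constraints of Section 2.1 are imposed exactly and Ga-Ga is the only homopolar or M-M bond. Each Ge then has four S neighbors, while Ga has on average three S neighbors and one Ga neighbor.

Theorem 1 applies equally when bond angles are constrained. A constraint makes a motif measurable only by bringing its count into the form (2), for instance by opening a gap in a partial. The theorem does not give the width of the undetermined interval. This is examined next for edge sharing.

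### 4.2 Edge sharing

#### 4.2.1 Networks with coordination constraints

**Theorem 2.** *Let $x\le1/3$ be rational. There is a family of infinite (GeS$_2$)$_{1-x}$(Ga$_2$S$_3$)$_x$ networks with the following properties.*

*(a) Every Ge has four S neighbors, every Ga has three S neighbors and one Ga neighbor, and every S has two M neighbors.*

*(b) The cut offs of Table 1 hold. For $x=0.25$ and $0.17$ the density can be taken equal to the measured one.*

*(c) All members have the same six partials at all distances.*

*(d) The fraction $f$ takes every value from 0 to 1.*

*Proof.* Take a simple cubic lattice with spacing $r$ and unit vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2$. Assign the site $(n_0,n_1,n_2)$ to the *plane* $n_0+n_1+n_2$, and give it the *color* $n_1+2n_2$ modulo 3. A step $\mathbf e_t$ raises the plane by 1 and the color by $t$. Every site thus has one neighbor of each color in the plane above, and likewise in the plane below.

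Even planes will contain M atoms on one color, and odd planes will contain S atoms on one or two colors. A plane is labeled by its single occupied color or its single vacant color. Translation within a plane shifts all colors equally, so the setting of Section 3.2 applies. Two kinds of block are used, each beginning and ending with a Ge plane.

*Ge block.* Plane 0 has Ge on color $m$, plane 1 has S on the two colors other than $v$, and plane 2 has Ge on color $m'$. Whatever the labels, each of these Ge atoms has two S neighbors in plane 1. Each S has one Ge neighbor below and one above.

Place a lower Ge at the origin. Put $l=m-m'$, and let $i,j$ be the other two indices. Since $i+j\equiv2l\equiv-l$, the upper Ge atoms that have a lattice neighbor in common with the origin are at $\mathbf e_i+\mathbf e_j$ and $2\mathbf e_l$. The vacant site above the origin is $\mathbf e_{v-m}$. There are two cases.

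- If $v-m=l$, both $\mathbf e_i$ and $\mathbf e_j$ carry S. The origin shares an edge with the Ge at $\mathbf e_i+\mathbf e_j$.
- Otherwise the origin shares one corner with each of the two upper Ge atoms.

Edges are therefore shared exactly when

$$m+v+m'\equiv0\pmod 3.\tag{4}$$

Now draw $l$ uniformly from $\{0,1,2\}$ and set $v-m=l+\kappa$. Here $\kappa$ is independent of $l$, and equals 0 with probability $p$ and 1 otherwise. The three label differences of the block are

$$v-m=l+\kappa,\qquad m'-m=-l,\qquad m'-v=l-\kappa\pmod 3.\tag{5}$$

Each is uniform for every $p$, whereas (4) holds with probability $p$.

*Ga block.* This block involves no random choice and is given in Table 2. The Ga atoms of plane 2 are displaced by $(r/12)(\mathbf e_0+\mathbf e_1)$, and those of plane 4 by the opposite vector.

| plane | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| species | Ge | S | Ga | S | Ga | S | Ge |
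| occupied colors | 0 | 0, 2 | 0 | 2 | 1 | 1, 2 | 1 |

**Table 2** The Ga block. Colors are relative to the lower Ge plane.

Relative to its lattice site, a Ga of plane 2 has S neighbors at $-\mathbf e_0$, $-\mathbf e_1$ and $\mathbf e_2$, and a Ga neighbor at $\mathbf e_0+\mathbf e_1$. For plane 4 all signs are reversed. After the displacement, the Ga-S lengths are $\sqrt{170}\,r/12$ (twice) and $\sqrt{146}\,r/12$, and the Ga-Ga length is $5\sqrt2\,r/6$.

Each S again has one M neighbor on either side. Condition (4) fails for planes 0-2 and for planes 4-6, and each Ga has only one neighbor in plane 3. The block therefore contains no shared edge.

*Distances.* All bonds are shorter than $1.18r$. Every other distance is at least $\sqrt2\,r$, as follows.

- Among Ge and S atoms this is a property of the lattice.
- The displacement of Ga, of length less than $0.12r$, lengthens the nearest Ge-Ga distances, which are $\sqrt2\,r$ on the lattice.
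- The remaining non-bonded distances involving Ga exceed $(\sqrt3-0.12)r$ for S partners and $(2-0.24)r$ for M partners.

Thus for $2.23\le r\le2.33$ Å the cut offs hold, and a bond radius of 2.9 Å gives the coordination in (a).

*Composition and density.* A Ge block adds GeS$_2$ and two planes. A Ga block adds GeS$_2\cdot$Ga$_2$S$_3$ and six planes. Choose a periodic sequence in which Ga blocks make up the fraction $x/(1-x)\le1/2$ of all blocks, with no two of them adjacent. Each plane has three sites per lateral cell, so the number density is

$$\rho=\frac{3+2x}{6(1+x)r^3}.\tag{6}$$

The measured densities are obtained with $r=2.296$ Å for $x=0.25$ and $r=2.325$ Å for $x=0.17$. This proves (b).

Lemma 2 and Eq. (5) give (c). Every Ge plane belongs to one or two Ge blocks, so its atoms share an edge with probability $p$ or $1-(1-p)^2$. Hence $f$ rises continuously from 0 to 1 with $p$, which proves (d). $\blacksquare$

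The constraints of Ref. [4] can therefore be satisfied by networks with no shared edge and by networks in which every Ge shares one, without any difference in diffraction or single scattering EXAFS.

With $r=2.23$ Å, the Ge-S and Ga-Ga lengths (2.23 and 2.63 Å) agree with those of Ref. [4] within the quoted errors. The density is then 9-13% too high. The S-Ge-S angles are 90° and 180°, which those constraints permit but a tetrahedral angle constraint would exclude. The next construction shows that such a constraint still does not fix $f$.

#### 4.2.2 Networks of congruent tetrahedra

**Theorem 3.** *There are two GeS$_2$ networks with twofold coordinated S and identical partials at all distances, in which $f=20\%$ and $f=30\%$ respectively. All their GeS$_4$ tetrahedra are congruent, with bonds of 2.215 Å and angles of 98.2° and 115.4°. In both networks, the Ge-Ge distance is 2.90 Å across a shared edge and at least 3.74 Å otherwise.*

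*Proof.* Put $c=2.90$ Å, and define $\ell$ by $\ell^2/2+c^2/4=(2.215\text{ Å})^2$, so that $\ell=2.368$ Å. Place S at

$$\big((i+\tfrac12)\ell,\ (j+\tfrac12)\ell,\ (k+\tfrac12)c\big),\qquad i+j+k\text{ even}.$$

Each site $(i\ell,j\ell,kc)$ is the center of a tetrahedron of the stated shape. The shortest S-S distance is 3.35 Å.

In layer $k$, put Ge on the sites with $(i,j)\equiv s_k$ modulo 2. Each S then has exactly one Ge neighbor below and one above. Layers $k$ and $k+1$ share edges exactly when the step $t_k=s_{k+1}-s_k$ is zero. All other Ge-Ge distances are at least $\sqrt{c^2+\ell^2}=3.74$ Å.

The S sublattice is fixed, and all Ge sites are equivalent under its symmetries. Hence $g_{SS}$ and $g_{GeS}$ do not depend on the labels $s_k$, and only $g_{GeGe}$ needs to be examined.

Identify the labels with the field $\{0,1,\omega,\omega^2\}$, in which $1+1=0$ and $1+\omega=\omega^2$. Use blocks of five steps,

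$$(t_1,\dots,t_5)=\big(\beta+\beta_1,\ \omega(\beta+\beta_2),\ \beta+\beta_3,\ 1,\ 1\big),\tag{7}$$

where $\beta$ is drawn uniformly for each block and the $\beta_i$ are constants.

Consider a sum of consecutive steps of one block. If it includes any of the first three steps, the coefficient of $\beta$ in it is $1$, $\omega$ or $\omega^2$, so the sum is uniform. Otherwise it does not involve the $\beta_i$. By Lemma 2 the partials are independent of the $\beta_i$.

For $\beta_1=\beta_2=\beta_3=0$, the first three steps vanish together with probability 1/4. Four layers then share edges, so $f=4\cdot\frac14\cdot\frac15=20\%$.

For $(\beta_1,\beta_2,\beta_3)=(0,1,\omega)$, exactly one step vanishes with probability 3/4, and otherwise none does. Thus $f=2\cdot\frac34\cdot\frac15=30\%$. $\blacksquare$

Here the edge-sharing peak is perfectly resolved, and $E$ is the same in both networks. The partials still do not reveal whether the shared edges form dimers or chains. These networks contain some linear Ge-S-Ge bridges and are denser than the glass.

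#### 4.2.3 Bounds on the number of shared edges

Let $P(R)$ be the number of M-M pairs at distance at most $R$, $B$ the number of M-S bonds and $A_S$ the number of S atoms. All three follow from the partials and the composition.

**Theorem 4.** *Suppose that M-S bonds are no longer than $b$, S-S distances are at least $d$, and no two M atoms share three S atoms. Let $R$ be any upper bound on the distance of M atoms with a common S neighbor; $R=2b$ is always valid. Then*

$$2B-3A_S-P(R)\ \le\ E\ \le\ P\big(\sqrt{4b^2-d^2}\big).\tag{8}$$

*There are partials for which every value between these limits is realized.*

*Proof.* Consider a shared edge with M-M distance $D$, S-S distance $s\ge d$ and bond lengths $r_1,\dots,r_4$. Let $q$ be the distance between the midpoints of the M-M and S-S segments. Euler's quadrilateral identity, which also holds for non-planar rings, gives

$$r_1^2+r_2^2+r_3^2+r_4^2=D^2+s^2+4q^2\ \ge\ D^2+d^2.\tag{9}$$

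Thus $D^2\le4b^2-d^2$, which is the upper bound.

An S atom with $z$ M neighbors forms $z(z-1)/2$ M-S-M bridges. This is at least $2z-3$, since $(z-2)(z-3)\ge0$ for integer $z$. There are thus at least $2B-3A_S$ bridges in total. Their number equals the number of linked M-M pairs plus $E$, and at most $P(R)$ pairs are linked. This is the lower bound.

Finally, take the networks of Theorem 2 with $x=0$, so that $b=r$, $d=\sqrt2\,r$ and $R=2r$. Per Ge atom, $B=4$, $A_S=2$, $P(\sqrt2\,r)=1$ and $P(2r)=2$. The limits in (8) are 0 and 1, and $E=p$ runs through the whole interval. $\blacksquare$

The two ingredients of this proof are classical. The final step shows that neither limit can be moved inward for all partials at once.

If S is twofold coordinated, a GeS$_4$ unit shares at most two edges. With $e$ the mean number of shared edges per Ge, this gives

$$e/2\le f\le e.\tag{10}$$

Theorem 3 shows that $f$ can really vary within this range at fixed partials.

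### 4.3 Comparison with the published models

**Edge sharing.** Ref. [4] finds two maxima in the Ge-Ge distances across shared edges, at 2.9 Å and at 3.35-3.4 Å, with a minimum at 3.1 Å. The split was tentatively attributed to different local environments of Ge.

Eq. (9) gives a geometrical account of it. With the reported bond length of 2.215 Å and the cut off $d=3.15$ Å, the largest possible $D$ is 3.115 Å. This coincides with the observed minimum. A ring at the second maximum must have a root mean square bond length of at least 2.30-2.32 Å. Every such ring is therefore made of bonds that are, in this sense, at least 0.08 Å longer than the reported length. These rings are included in the figure of 30%.

No gap between edge-sharing and corner-sharing distances was imposed in Ref. [4], and Ref. [6] states explicitly that the two ranges overlap. This is the situation addressed by the Corollary. The values of 30% and 40% should accordingly be read as properties of the RMC ensembles, not as consequences of the data and constraints alone.

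Theorems 1 and 4 also show how to obtain a determined quantity. Restrict the bonds to lengths at most $b$, and require every M-M pair within $\sqrt{4b^2-d^2}$ to share an edge. Then $E$ equals the upper limit in (8), and $f$ is limited by (10). This requirement is a chemical assumption, which Theorem 2 shows cannot in general be verified by diffraction.

**Gallium environment.** The numbers of Ga-S and Ga-Ga bonds are shell counts, so they are fixed by exact partials. Suppose that no Ga has more than four S neighbors and no S has more than three neighbors. Averaging over atoms then gives the bounds in Table 3. The numerical values come from the unconstrained fits of Ref. [4] and inherit their uncertainties.

| fraction | bound | $x=0.25$ | $x=0.17$ |
|---|---|---|---|
| Ga with four S neighbors | $\ge N_{GaS}-3$ | $\ge56\%$ | $\ge32\%$ |
| Ga in ethane-like units | $\le N_{GaGa}$ | $\le29\%$ | $\le35\%$ |
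| threefold coordinated S | $\ge N_S-2$ | $\ge15\%$ | $\ge3\%$ |

**Table 3** Bounds on Ga-related motifs that use shell counts only.

A model with strictly twofold S has $N_{GaS}=3$. It therefore differs in a shell count from a model with threefold S [3]. Better pair data can decide between these two pictures, whereas no improvement in pair data can fix a motif that violates (2).

**Scope.** The networks of Section 4.2 establish what the method can guarantee. They do not reproduce the measured partials, and the width of the undetermined interval for the two actual glasses has not been computed. Raman spectra, multiple scattering and total energies contain information beyond pair correlations and are not subject to these results.

## 5. Conclusions

Within any open set of admissible configurations, the partials of a regular ensemble fix a motif population exactly when the motif count is an affine function of shell counts. The numbers of Ga-S and Ga-Ga bonds meet this condition. Edge sharing need not: under the constraints used for GeS$_2$-Ga$_2$S$_3$ glasses, one set of partials is compatible with every edge-sharing fraction from 0 to 100%. Congruent tetrahedra and a resolved edge-sharing peak still allow both 20% and 30%. The number of shared edges obeys the bounds (8), both of which can be attained, and the published edge-sharing maximum near 3.4 Å requires stretched bonds.
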